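# Tempered ultradistributions on the subanalytic site in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda and Morando proved that tempered-stratified ultradistributions form a sheaf on the subanalytic site of a real surface, and that this fails in higher dimension. We prove the general form of their theorem. In dimension $n\ge2$, their presheaf is the top cohomology of a canonical complex of subanalytic sheaves with cohomological amplitude exactly $[2-n,0]$. A metric condition on the complement of an open set decides which cohomology groups vanish. This gives a necessary and sufficient condition for gluing in every dimension, and the converse of the Honda–Morando comparison theorem.

## 1. Introduction

### 1.1. Setting and known results

Let $X$ be a real analytic manifold of dimension $n\geq 1$, countable at infinity, and let $X_{sa}$ be its subanalytic site [KS2]. Fix $s>1$. Let $\mathcal Db$ be the sheaf of ultradistributions of Beurling class $(s)$ or of Roumieu class $\{s\}$. All results hold in both cases.

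For $Z$ closed, $\mathcal Db_Z$ is the subsheaf of sections supported in $Z$. For $Z$ closed and subanalytic, put
$$S(Z)=\bigcap_{\{A_\alpha\}}\ \sum_\alpha \mathcal Db_{\overline{A_\alpha}}(X).$$
The intersection is over the subanalytic stratifications of $Z$, and locally finite sums are allowed. The *tempered* and *tempered-stratified* ultradistributions on $U=X\setminus Z$ are
$$\mathcal Db^t(U)=\mathcal Db(X)/\mathcal Db_Z(X)\subset \mathcal Db(U),\qquad \mathcal Db^{ts}(U)=\mathcal Db(X)/S(Z).$$
The set $Z$ is *1-regular* if, locally in a chart, any two points $x,y\in Z$ are joined in $Z$ by a subanalytic curve of length at most $C|x-y|$.

Honda and Morando showed that $\mathcal Db^t$ is not a sheaf on $X_{sa}$ in general. They proved the following [HM, Theorem 3.2.1, §2.4, §3.3].

* **(H1)** For subanalytic open sets $U_1,U_2$, the sequence
$$\mathcal Db^{ts}(U_1\cup U_2)\to \mathcal Db^{ts}(U_1)\oplus \mathcal Db^{ts}(U_2)\to \mathcal Db^{ts}(U_1\cap U_2)\to0\tag{1}$$
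is exact. The first arrow is injective if $n\le2$, so $\mathcal Db^{ts}$ is then a sheaf. It is also injective if $X\setminus(U_1\cup U_2)$ is 1-regular.
* **(H2)** If $X\setminus U$ is 1-regular, then $\mathcal Db^{ts}(U)=\mathcal Db^t(U)$.
* **(H3)** If $n\ge3$, no sheaf on $X_{sa}$ *with surjective restriction maps* agrees with $\mathcal Db^t$ on open sets with smooth boundary.

Later, Guillermou and Schapira [GS] introduced the linear subanalytic site. It turns suitable presheaves into objects of $D^+(\mathbb C_{X_{sa}})$ with the same sections on Lipschitz open sets. Here a *Lipschitz open set* is a relatively compact subanalytic open set which, near each boundary point, is subanalytically bi-Lipschitz equivalent to a half-space. They applied this to smooth functions with growth conditions, and Lebeau [Le] applied it to Sobolev spaces of nonpositive order. Oudrane [Ou] constructed Sobolev sheaves of positive integer order on the plane.

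The theorem of [GS] does not describe the cohomology of the resulting object on a general subanalytic open set. I know of no previous improvement of (H1)–(H3).

### 1.2. New results

Homology has complex coefficients. A *small ball* at $p\in X$ is a closed Euclidean ball, in a fixed chart around $p$, contained in a sufficiently small neighbourhood of $p$. It need not contain $p$. We write $CB$ for the concentric ball with $C$ times the radius.

**Definition.** Let $Z_1,\dots,Z_m\subset Z$ be closed subanalytic sets, and let $k\ge0$. Condition $L_k(Z;Z_1,\dots,Z_m)$ says that every $p\in X$ has a constant $C\geq1$ such that, for all small balls $B$ at $p$,
$$\operatorname{Im}\big(\tilde H_k(Z\cap B)\to\tilde H_k(Z\cap CB)\big)\subset\sum_{l=1}^m\operatorname{Im}\big(\tilde H_k(Z_l\cap CB)\to\tilde H_k(Z\cap CB)\big).$$
For $m=0$ we write $L_k(Z)$. It says that every reduced $k$-cycle in $Z\cap B$ bounds in $Z\cap CB$.

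These conditions do not depend on the chart. They are homological versions of linear local contractibility, close in spirit to the metric homology theories of [Va] and [FHPS].

A *model* is an object $\mathcal T\in D^+(\mathbb C_{X_{sa}})$ with $H^j(W;\mathcal T)=0$ for $j\ne0$ and all Lipschitz open sets $W$, together with isomorphisms $H^0(W;\mathcal T)\simeq\mathcal Db^t(W)$ compatible with restriction.

**Theorem 1.** *A model $\mathcal T$ exists and is unique up to unique isomorphism of models. For every subanalytic open set $U\subset X$:*

* (a) *$H^0(U;\mathcal T)\simeq\mathcal Db^{ts}(U)$, naturally in $U$.*
* (b) *$H^j(U;\mathcal T)=0$ unless $\min(0,2-n)\le j\le0$.*
* (c) *For $k\ge1$, $H^{-k}(U;\mathcal T)=0$ if and only if $L_k(X\setminus U)$ holds.*

*Every degree allowed by (b) occurs for some $U$.*

For $n\le2$ this recovers the sheaf theorem (H1), with a different proof. For $n\geq3$ it continues (1) to the left as a finite Mayer–Vietoris sequence. By uniqueness, no other model has smaller amplitude.

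**Theorem 2.** *In every dimension:*

* (a) *The first arrow of (1) is injective if and only if $L_1(Z_1\cup Z_2;Z_1,Z_2)$ holds, where $Z_l=X\setminus U_l$.*
* (b) *The map $\mathcal Db^{ts}(U)\to\mathcal Db^t(U)$ is bijective if and only if $X\setminus U$ is 1-regular.*

Finally, we remove the surjectivity hypothesis from (H3).

**Theorem 3.** *If $n\ge3$, no sheaf of vector spaces on $X_{sa}$ agrees with $\mathcal Db^t$, compatibly with restriction, on all relatively compact open sets with smooth analytic boundary.*

The existence of a model is an application of [GS], and the "if" part of Theorem 2(b) is (H2). To my knowledge, the other assertions are new, apart from the cases in (H1).

The proof resolves constructible sheaves by constant sheaves on Lipschitz retracts. Near a point, the distance functions to these retracts generate a finite distributive lattice. The estimates of §2 then reduce the problem to linear algebra over that lattice.

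## 2. Weighted spaces of ultradistributions

In this section we work in $\mathbb R^n$. Put $\sigma=1/(s-1)$ and, for $\lambda>0$,
$$|\varphi|_\lambda(x)=\sup_\alpha\frac{\lambda^{|\alpha|}|\partial^\alpha\varphi(x)|}{|\alpha|!^s},\qquad\|\varphi\|_\lambda=\sup_x|\varphi|_\lambda(x).$$
These quantities may be infinite. Leibniz's rule gives $|\varphi\psi|_\lambda\le|\varphi|_{2\lambda}|\psi|_{2\lambda}$. Test functions are always of the chosen class.

A linear form $u$ is *dominated* by an increasing family $(q_\lambda)$ of seminorms if $|u|\le C_\lambda q_\lambda$ for some $\lambda$ in the Beurling case, and for every $\lambda$ in the Roumieu case.

The symbol $\omega(\lambda)$ denotes a finite positive function of $\lambda>0$ that tends to $0$ as $\lambda\to0$. It may change from line to line. Suppose that $u$ is dominated by $(q_\lambda)$ and that a linear map $\Psi$ satisfies $q_\lambda(\Psi\varphi)\le C_\lambda q'_{\omega(\lambda)}(\varphi)$ for all $\lambda$. Then, in both cases, $u\circ\Psi$ is dominated by $(q'_\lambda)$.

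**Lemma 2.1.** *For $0<\varepsilon\le1$ there is a smooth $\psi_\varepsilon\ge0$ of integral $1$, supported in $\{|x|\le\varepsilon\}$, such that*
$$\|1_E*\psi_\varepsilon\|_\lambda\le\exp(\omega(\lambda)\varepsilon^{-\sigma})$$
*for all measurable $E$ and all $\lambda$. The function $\omega$ is independent of $E$ and $\varepsilon$.*

*Proof.* We use the classical infinite convolution [Hö, §1.3]. Fix $1<t<s$ and put
$$N=\varepsilon^{-\sigma},\qquad c=\frac{t-1}{t\sqrt n},\qquad a_j=cN^{-s}\min\big(1,(N/j)^t\big).$$
Comparison with an integral gives $\sum_{j\ge1}a_j\le\varepsilon/\sqrt n$. Let $g$ be the convolution of the uniform probability densities on all the intervals $[-a_j,a_j]$. Then $\|g^{(k)}\|_{L^1}\le(a_1\cdots a_k)^{-1}$.

Put $\psi_\varepsilon=g\otimes\dots\otimes g$. Since $(a_j)$ is nonincreasing, $\|\partial^\alpha\psi_\varepsilon\|_{L^1}\le(a_1\cdots a_{|\alpha|})^{-1}$. Using $\prod_{j\le k}\max(1,y/j)\le e^y$, we obtain
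$$\frac{\lambda^k}{k!^s\,a_1\cdots a_k}=\prod_{j\le k}\frac\lambda c\max\big((N/j)^s,(N/j)^{s-t}\big)\le e^{\omega(\lambda)N},$$
where $\omega(\lambda)=s(\lambda/c)^{1/s}+(s-t)(\lambda/c)^{1/(s-t)}$. ∎

Let $\mathrm{Lip}$ be the lattice of 1-Lipschitz functions $\mathbb R^n\to[0,1]$, with $\vee=\max$ and $\wedge=\min$. For $A$ closed put $d_A=\min(1,\operatorname{dist}(\cdot,A))$, with $d_\emptyset=1$. For $f\in\mathrm{Lip}$ put
$$\Omega_f=\{f>0\},\qquad\|\varphi\|_{f,\lambda}=\sup_{x\in\Omega_f}|\varphi|_\lambda(x)\,e^{\lambda f(x)^{-\sigma}}.$$
Let $F(f)\subset\mathcal Db(\Omega_f)$ be the space of ultradistributions dominated by these seminorms. Thus $F(0)=0$. If $g\le Cf$, restriction maps $F(f)$ to $F(g)$. In particular, $F(f)=F(g)$ if $f$ and $g$ are *comparable*, meaning that each is at most a constant times the other.

**Proposition 2.2.**

* (a) *For $f,g\in\mathrm{Lip}$, the following sequence is exact:*
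$$0\to F(f\vee g)\to F(f)\oplus F(g)\to F(f\wedge g)\to0.\tag2$$
* (b) *If $U$ is bounded and open, then $F(d_{\mathbb R^n\setminus U})$ is the space of ultradistributions on $U$ that extend to $\mathbb R^n$.*

*Proof.* Given $h\in\mathrm{Lip}$, put $\varepsilon_k=2^{-k-3}$ and $\eta_k=1_{\{h>2^{-k}\}}*\psi_{\varepsilon_k}$, so that $\eta_0=0$. The functions $\zeta_k=\eta_k-\eta_{k-1}$, $k\ge1$, have sum $1$ on $\Omega_h$ and satisfy
$$\operatorname{supp}\zeta_k\subset\{\tfrac78\,2^{-k}\le h\le\tfrac94\,2^{-k}\},\qquad|\zeta_k|_\lambda\le2e^{\omega(\lambda)h^{-\sigma}}.\tag3$$
Their supports are locally finite in $\Omega_h$, and each point lies in at most two of them.

(a) Take $h=f\vee g$ and $E=\{f\ge g\}$. On $\Omega_h$ define
$$\chi=\sum_k\zeta_k\cdot(1_E*\psi_{\varepsilon_k}).$$
Then $|\chi|_\lambda\le4e^{\omega(\lambda)h^{-\sigma}}$. A point $x\in\Omega_h$ of $\operatorname{supp}\chi$ is within distance $h(x)/7$ of $E$. Since $h-f$ is 2-Lipschitz and vanishes on $E$, we have $f\ge h/2$ on $\operatorname{supp}\chi$. In the same way, $g\ge h/2$ on $\operatorname{supp}(1-\chi)$. Therefore
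$$\|\chi\varphi\|_{f,\lambda}\le4\|\varphi\|_{h,\omega(\lambda)},\qquad\|\chi\varphi\|_{f\wedge g,\lambda}\le4\|\varphi\|_{g,\omega(\lambda)},$$
for test functions on $\Omega_h$ and on $\Omega_g$ respectively. The same estimates hold for $1-\chi$ with $f$ and $g$ exchanged.

If $u\in F(f)$ and $v\in F(g)$ agree on $\Omega_{f\wedge g}$, they glue to $\chi u+(1-\chi)v$. This lies in $F(h)$ by the first estimate. If $w\in F(f\wedge g)$, the second estimate gives $\chi w\in F(g)$ and $(1-\chi)w\in F(f)$, and their restrictions sum to $w$. Injectivity on the left is clear.

(b) Take $h=d_{\mathbb R^n\setminus U}$. Extendable ultradistributions lie in $F(h)$, because $\overline U$ is compact and $\|\varphi\|_\lambda\le\|\varphi\|_{h,\lambda}$ for test functions on $U$.

Conversely, let $u\in F(h)$. Choose a closed ball containing $\overline U$ in its interior. In the space of test functions supported in this ball, let $\mathcal I$ be the closed subspace of functions that are flat at every point outside $U$.

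Let $\varphi\in\mathcal I$, $x\in U$ and $d=\operatorname{dist}(x,\mathbb R^n\setminus U)$. Apply Taylor's formula at a nearest point of the complement, and use $(|\alpha|+k)!\le2^{|\alpha|+k}|\alpha|!\,k!$ and $\inf_k k!/y^k\le2e^{-y/2}$. This gives
$$|\varphi|_{2^{-s}\mu}(x)\le\|\varphi\|_\mu\inf_{k\ge0}\,(2^snd/\mu)^kk!^{s-1}\le2^{s-1}\|\varphi\|_\mu\, e^{-c(\mu/d)^\sigma},$$
with $c=c(n,s)>0$. Taking $\mu=\max(2^s\lambda,(\lambda/c)^{s-1})$, we get $\|\varphi\|_{h,\lambda}\le C_\lambda\|\varphi\|_{\omega(\lambda)}$. By (3) we also have
$$\|\zeta_k\varphi\|_{h,\lambda}\le2e^{-\lambda(2^k/3)^\sigma}\|\varphi\|_{h,\omega(\lambda)}.$$
Hence $\tilde u(\varphi)=\sum_ku(\zeta_k\varphi)$ extends $u$ to $\mathcal I$ and is dominated by $(\|\cdot\|_\lambda)$.

In the Beurling case $\tilde u$ is therefore continuous. In the Roumieu case it is bounded on bounded sets. It is again continuous, because a closed subspace of a DFS space is DFS, hence bornological [Ko]. Extend $\tilde u$ by Hahn–Banach, and multiply by a cutoff function equal to $1$ near $\overline U$. ∎

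We now pass to germs. Let $\mathrm{Lip}_p$ be the distributive lattice obtained from $\mathrm{Lip}$ by identifying functions comparable near $p$. Put $w_\delta=\max(0,\delta-|x-p|)$ and
$$F_p(f)=\varinjlim_{\delta\to0}F(f\wedge w_\delta).$$
This is a contravariant functor on $\mathrm{Lip}_p$. By Proposition 2.2, it satisfies (2), and
$$F_p(d_A)=(\mathcal Db/\mathcal Db_A)_p\quad\text{for every closed }A.\tag4$$

**Lemma 2.3.** *Suppose that $g<f$ in $\mathrm{Lip}_p$ and that $f,g$ have the same zero set near $p$. Then $F_p(f)\to F_p(g)$ is injective and not surjective.*

*Proof.* Injectivity is clear. We may assume $g\le f$ everywhere. Choose $x_\nu\to p$ such that $f_\nu=f(x_\nu)$ and $g_\nu=g(x_\nu)$ are positive and $f_\nu/g_\nu\to\infty$. Then $g(p)=0$, so $f(p)=0$ and $f_\nu\le|x_\nu-p|$. We may assume $|x_{\nu+1}-p|\le|x_\nu-p|/2$. Put
$$u=\sum_\nu\exp\big((f_\nu g_\nu)^{-\sigma/2}\big)\,\delta_{x_\nu}.$$
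The numbers $g_\nu$ are bounded by a geometric sequence, and $(f_\nu g_\nu)^{-\sigma/2}=o(g_\nu^{-\sigma})$. So $u\in F(g)$.

Let $\varphi_\nu=1_{\{|x-x_\nu|\le\varepsilon\}}*\psi_\varepsilon$, with $\varepsilon=f_\nu/8$. For fixed $\delta,\lambda$ and large $\nu$,
$$\|\varphi_\nu\|_{f\wedge w_\delta,\lambda}\le\exp(C_\lambda f_\nu^{-\sigma}),\qquad u(\varphi_\nu)=\exp\big((f_\nu/g_\nu)^{\sigma/2}f_\nu^{-\sigma}\big).$$
So the germ of $u$ does not come from $F_p(f)$. ∎

## 3. Reduction to linear algebra

### 3.1. Finite lattices

Let $\Lambda$ be a finite distributive lattice with least element $0$. Let $J$ be the poset of its nonzero join-irreducible elements. Each $\xi\in J$ has a largest strictly smaller element $\xi^-\in\Lambda$. By distributivity, $\xi\le f\vee g$ implies $\xi\le f$ or $\xi\le g$.

A *diagram* is a contravariant functor $M$ from $J$ to vector spaces. For $f\in\Lambda$, let $e_f$ be the diagram equal to $\mathbb C$ at each $\xi\le f$ and to $0$ elsewhere, with identity maps between the nonzero values.

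Let $F$ be any contravariant functor from $\Lambda$ to vector spaces that satisfies $F(0)=0$ and (2). Put $\Phi^i(M)=\operatorname{Ext}^i(M,F|_J)$, computed in the category of diagrams.

**Lemma 3.1.**

* (a) *$\Phi^0(e_f)=F(f)$, and $\Phi^i(e_f)=0$ for $i>0$.*
* (b) *For $f=f_1\vee\dots\vee f_r$, the Čech complex $0\to F(f)\to\bigoplus_a F(f_a)\to\bigoplus_{a<b}F(f_a\wedge f_b)\to\cdots$ is exact.*
* (c) *Let $J'\subset J$ be such that $F(\xi)\to F(\xi^-)$ is injective and not surjective for all $\xi\in J'$. On finite-dimensional diagrams vanishing outside $J'$, we have $\Phi^i=0$ for $i\ne1$. On these diagrams $\Phi^1$ is exact, and $\Phi^1(M)=0$ only if $M=0$.*

*Proof.* (a) Restriction gives a natural map $F(f)\to\Phi^0(e_f)$. The claim is clear for $f=0$. For $f\in J$ it holds because $e_f$ is representable, hence projective. Otherwise $f=f'\vee f''$ with $f',f''<f$, and
$$0\to e_{f'\wedge f''}\to e_{f'}\oplus e_{f''}\to e_f\to0$$
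is exact. The claim follows by induction from the long exact sequence and (2).

(b) The complex $\cdots\to\bigoplus e_{f_a\wedge f_b}\to\bigoplus e_{f_a}\to e_f\to0$ is exact. Indeed, at each $\xi$ it is either zero or the augmented chain complex of a nonempty simplex. Apply (a).

(c) Such a diagram has a finite filtration with quotients $e_\xi/e_{\xi^-}$, $\xi\in J'$. By (a), the groups $\Phi^i$ of this quotient are the cohomology of $F(\xi)\to F(\xi^-)$, placed in degrees $0,1$. They vanish for $i\neq1$ and are nonzero for $i=1$. The long exact sequences give all the assertions. ∎

### 3.2. Complexes of ultradistributions with prescribed supports

A *scalar complex* on $X$ is a bounded complex of sheaves
$$Q^j=\bigoplus_{i\in I^j}\mathbb C_{A_i}$$
with the following properties. The $A_i$ form a locally finite family of closed sets. Each component $\mathbb C_{A_i}\to\mathbb C_{A_{i'}}$ of the differential is a scalar times restriction if $A_{i'}\subset A_i$, and is zero otherwise. *Scalar morphisms* are defined in the same way.

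We attach two complexes to $Q$.

* The chain complex of sheaves $\mathcal Db(Q)$ has $\bigoplus_{i\in I^j}\mathcal Db_{A_i}$ in degree $j$. Its differential is given by the transposed scalar matrices and the inclusions.
* For a small ball $B$, the finite-dimensional subcomplex $Q_B\subset\Gamma(B;Q)$ consists of the sections that are constant in each summand. It has one basis vector for each $A_i$ meeting $B$.

A contravariant functor $B\mapsto a(B)$ from small balls at $p$ to vector spaces is *negligible* if there is $C$ such that $a(CB)\to a(B)$ is zero for all small balls at $p$. Negligible functors are closed under subobjects, quotients and extensions. For an extension, one multiplies the two constants.

**Proposition 3.2.** *Let $Q\to Q'$ be a scalar morphism of exact scalar complexes. Let $p\in X$ and $k\in\mathbb Z$. The following are equivalent:*

* (i) *$H_{k-1}(\mathcal Db(Q'))_p\to H_{k-1}(\mathcal Db(Q))_p$ is surjective.*
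* (ii) *The functor $a(B)=\ker\big(H^k(Q_B)\to H^k(Q'_B)\big)$ is negligible at $p$.*

*Proof.* Work in a chart and discard the sets $A_i$ that do not contain $p$. Let $\Lambda\subset\mathrm{Lip}_p$ be generated by $0$, $1$ and the finitely many remaining $d_{A_i}$ from both complexes. It is a finite lattice. Fix representatives of its elements, and apply §3.1 to $F_p$.

Let $M$ be the complex of diagrams obtained from $Q$ by replacing each $\mathbb C_A$ with $e_1/e_{d_A}$ and keeping the matrices. Define $M'$ from $Q'$ in the same way. By Lemma 3.1(a) and (4),
$$\Phi^0(e_1/e_{d_A})=(\mathcal Db_A)_p,\qquad\Phi^i(e_1/e_{d_A})=0\quad(i>0).$$
So $\mathcal Db(Q)_p$ computes $R\operatorname{Hom}(M,F_p|_J)$. For $\xi\in J$, the complex $M_\xi$ has one basis vector for each $i$ with $\xi\not\le d_{A_i}$.

*Step 1: an algebraic form of (i).* Let $J'$ consist of those $\xi$ for which $\xi$ and $\xi^-$ have the same zero set near $p$. By Lemma 2.3, Lemma 3.1(c) applies to $J'$.

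If $\xi\notin J'$, there are points $x$ arbitrarily near $p$ with $\xi^-(x)=0<\xi(x)$. Take one sufficiently near $p$. If $\xi\le d_{A_i}$, then $x\notin A_i$. Otherwise $\xi\wedge d_{A_i}\le\xi^-$, so $x\in A_i$. Thus $M_\xi$ is the stalk $Q_x$, which is exact.

Hence all cohomology diagrams of $M$ vanish outside $J'$, and likewise for $M'$. By Lemma 3.1(c), the hypercohomology spectral sequence has only one nonzero column. It gives natural isomorphisms
$$H_{k-1}(\mathcal Db(Q))_p\simeq\Phi^1(H^kM),\qquad H_{k-1}(\mathcal Db(Q'))_p\simeq\Phi^1(H^kM').$$
The cokernel of the map in (i) is therefore $\Phi^1(\ker(H^kM\to H^kM'))$. By Lemma 3.1(c) again, (i) is equivalent to
$$a_\xi:=\ker\big(H^k(M_\xi)\to H^k(M'_\xi)\big)=0\quad\text{for every }\xi\in J.\tag5$$

*Step 2: elements of $J$ as sequences of balls.* A *probe* is a sequence of balls $B_\nu$, with centres $x_\nu\to p$ and radii $r_\nu\to0$, such that for every $f\in\Lambda$ the ratio $f(x_\nu)/r_\nu$ is bounded or tends to infinity. Every sequence of balls shrinking to $p$ has a subsequence that is a probe.

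Consider the set of $f$ for which the ratio tends to infinity. It contains $1$ and not $0$. It is upward closed and stable under $\wedge$. If it contains $f\vee g$, it contains $f$ or $g$. So it equals $\{f\ge\xi\}$ for some $\xi\in J$, which we call the *type* of the probe.

Every $\xi\in J$ is a type. Indeed, choose $x_\nu\to p$ with $\xi(x_\nu)>\nu\,\xi^-(x_\nu)$, put $r_\nu=\xi(x_\nu)/\nu$, and pass to a probe. Its type is $\le\xi$ and is not $\le\xi^-$, so it equals $\xi$.

For a probe of type $\xi$, the ratio $d_{A_i}(x_\nu)/r_\nu$ is bounded exactly when $\xi\not\le d_{A_i}$. Hence there is $C_0\ge1$ such that, for each $C\ge C_0$ and all large $\nu$,
$$Q_{CB_\nu}=M_\xi,\qquad Q'_{CB_\nu}=M'_\xi,\qquad a(CB_\nu)=a_\xi.\tag6$$
The restriction maps between two such values of $C$ are identities.

*Step 3: conclusion.* If $a$ is negligible, (6) gives (5). If $a$ is not negligible, choose balls $B_\nu$ such that $\nu B_\nu$ shrinks to $p$ and $a(\nu B_\nu)\to a(B_\nu)$ is nonzero. Pass to a probe, of type $\xi$. For large $\nu$ this map factors through $a(C_0B_\nu)=a_\xi$. So (5) fails. ∎

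All the sheaves of ultradistributions above, and their homology sheaves, are modules over the ultradifferentiable functions. By partitions of unity, $\Gamma(X;\cdot)$ is exact on such modules and vanishes only on the zero module. Thus (i) holds for every $p$ if and only if the corresponding map on the homology of global sections is surjective.

**Example 3.3.** Take $Q=[\mathbb C_{A\cup A'}\to\mathbb C_A\oplus\mathbb C_{A'}\to\mathbb C_{A\cap A'}]$ in degrees $-1,0,1$, with $Q'=0$ and $k=0$. We find that
$$\mathcal Db_{A\cup A'}(X)=\mathcal Db_A(X)+\mathcal Db_{A'}(X)$$
if and only if, locally, there is $C$ such that $CB$ meets $A\cap A'$ whenever a small ball $B$ meets both $A$ and $A'$. This is Łojasiewicz's condition of regular situation, with exponent one.

## 4. Resolutions by boxes

A *box* in $\mathbb R^n$ is a set
$$K=\{x:\ a_i(x_1,\dots,x_{i-1})\le x_i\le b_i(x_1,\dots,x_{i-1}),\ 1\le i\le n\},$$
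where $a_i\le b_i$ are bounded, subanalytic, Lipschitz functions on $\mathbb R^{i-1}$. A box in $X$ is a box in some analytic chart with image $\mathbb R^n$.

Define $y=\pi_K(x)$ recursively: $y_i$ is the point of $[a_i(y_1,\dots,y_{i-1}),\,b_i(y_1,\dots,y_{i-1})]$ nearest to $x_i$. Then $\pi_K:\mathbb R^n\to K$ is a subanalytic Lipschitz retraction. In particular, $K$ is connected. Induction on the coordinates gives
$$|x-\pi_K(x)|\le C\max_i\max\big(0,\ a_i(x)-x_i,\ x_i-b_i(x)\big).\tag7$$

We use Kurdyka's decomposition theorem [Ku, Theorem A]; see also [Pa]. It says that every bounded subanalytic subset of $\mathbb R^n$ is a finite disjoint union of L-regular cells. In suitable linear coordinates, such a cell is built from $\mathbb R^0$ by repeatedly taking the graph of a subanalytic Lipschitz function, or the open band between two such functions $a<b$.

The closure of an L-regular cell is a box. This follows by induction: extend the defining functions continuously to the closure of the base, then compose with the retraction onto that closure.

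A *box resolution in $Z$* of a sheaf $G$ is a finite exact sequence $0\to G\to P^0\to P^1\to\cdots$ in which each $P^j$ is a locally finite direct sum of sheaves $\mathbb C_K$, with $K\subset Z$ a box.

**Lemma 4.1.** *Let $G$ be an $\mathbb R$-constructible sheaf supported in a closed subanalytic set $Z$. Then $G$ has a box resolution in $Z$. Given a morphism $G\to G'$ and a box resolution $P'$ of $G'$ in $Z$, one can choose the resolution $P$ of $G$ so that the morphism extends to $P\to P'$.*

*Proof.* Take a subanalytic triangulation of $X$ such that $G$ is constant on each open simplex and each closed simplex lies in a chart [KS1, Chapter VIII]. For an open simplex $\iota:\tau\hookrightarrow X$, the sheaf $\iota_*\iota^{-1}G$ is the constant sheaf on $\overline\tau$ with stalk $G_\tau$.

Partition each $\tau$ with $G_\tau\ne0$ into L-regular cells $Y$. Adjunction and restriction give a morphism
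$$G\to P^0:=\bigoplus_\tau\bigoplus_{Y\subset\tau}G_\tau\otimes\mathbb C_{\overline Y}.$$
It is injective on every stalk, and it is bijective outside $\bigcup(\overline Y\setminus Y)$. So its cokernel is constructible, with support of smaller dimension than that of $G$. Induction on this dimension proves the first claim.

For the second claim, replace $P^0$ by $P^0\oplus P'^0$. The projection to $P'^0$ induces a morphism of cokernels. Conclude by induction on the length of $P'$. ∎

An *augmented resolution* of $Z$ is the complex $Q=[\mathbb C_Z\to P^0\to P^1\to\cdots]$, with $\mathbb C_Z$ in degree $-1$, where $P$ is a box resolution of $\mathbb C_Z$ in $Z$.

Let $A$ be closed and $K$ a box. Since $K$ is connected, $\operatorname{Hom}(\mathbb C_A,\mathbb C_K)$ is $\mathbb C$ if $K\subset A$, and is $0$ otherwise. So $Q$ is an exact scalar complex. Put
$$D_k(Q)=H_{k-1}\,\Gamma(X;\mathcal Db(Q)),\qquad k\ge0.$$
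Given closed subanalytic sets $Z_1,\dots,Z_m\subset Z$, apply Lemma 4.1 to $\mathbb C_Z\to\bigoplus\mathbb C_{Z_l}$. This yields augmented resolutions and scalar morphisms $Q\to Q_l$ extending the restrictions.

**Proposition 4.2.** *For any such resolutions and any $k,m\ge0$, the map $\bigoplus_lD_k(Q_l)\to D_k(Q)$ is surjective if and only if $L_k(Z;Z_1,\dots,Z_m)$ holds.*

*Proof.* Fix $p$. We first show that $B\mapsto\tilde H^q(K\cap B)$ is negligible for every box $K$ and every $q\ge0$. We may assume $p\in K$. In our chart at $p$, the retraction $\pi_K$ has some Lipschitz constant $\ell$ near $p$. If $B$ meets $K$, then
$$\pi_K(B)\subset K\cap(1+2\ell)B.$$
So the inclusion $K\cap B\to K\cap(1+2\ell)B$ factors through the contractible set $B$, which proves the claim.

Let $\mathcal C^\bullet$ denote the Godement resolution. The double complex $\Gamma(B;\mathcal C^q(P^j))$ computes $H^*(Z\cap B)$ and contains $P_B$ as a subcomplex. The $j$-th column of the quotient has cohomology $\bigoplus_{i\in I^j}\tilde H^q(K_i\cap B)$. Only finitely many boxes occur near $p$, and there are finitely many columns. So the total cohomology of the quotient is negligible.

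It follows that $H^k(P_B)\to H^k(Z\cap B)$ has negligible kernel and cokernel. Dividing by the constants when $k=0$, we get the same conclusion for
$$H^k(Q_B)\to\tilde H^k(Z\cap B).$$
These maps are natural with respect to $Q\to Q_l$. Consequently, condition (ii) of Proposition 3.2, with $Q'=\bigoplus Q_l$, is equivalent to the negligibility of
$$B\mapsto\ker\Big(\tilde H^k(Z\cap B)\to\bigoplus_l\tilde H^k(Z_l\cap B)\Big).$$
All these sets are compact and triangulable, so their cohomology is dual to their homology. The last condition is therefore exactly the condition at $p$ in the definition of $L_k$. Apply Proposition 3.2 at every $p$. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1. Existence of a model

The linear subanalytic site $X_{sal}$ has the same open sets as $X_{sa}$. A finite covering $U=\bigcup U_i$ is *linear* if
$$\operatorname{dist}(\cdot,X\setminus U)\le C\max_i\operatorname{dist}(\cdot,X\setminus U_i).$$
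Let $\rho:X_{sa}\to X_{sal}$ be the natural morphism. We use the following results of [GS, §§2.2–2.4].

* A presheaf that vanishes on $\emptyset$, and whose Mayer–Vietoris sequences for linear coverings by two sets are short exact, is a sheaf on $X_{sal}$ with no higher cohomology on any open set of the site.
* The functor $R\rho_*:D^+(\mathbb C_{X_{sa}})\to D^+(\mathbb C_{X_{sal}})$ has a right adjoint $\rho^!$.
* For a sheaf $\mathcal F$ on $X_{sal}$ and a Lipschitz open set $W$, the counit induces $R\Gamma(W;\rho^!\mathcal F)\simeq R\Gamma(W;\mathcal F)$.

Let $\{U_1,U_2\}$ be a linear covering of its union, and put $Z_l=X\setminus U_l$. In each $\mathrm{Lip}_p$ we have $d_{Z_1\cap Z_2}=d_{Z_1}\vee d_{Z_2}$ and $d_{Z_1\cup Z_2}=d_{Z_1}\wedge d_{Z_2}$. By (2) and (4), the sequence
$$0\to\mathcal Db/\mathcal Db_{Z_1\cap Z_2}\to\mathcal Db/\mathcal Db_{Z_1}\oplus\mathcal Db/\mathcal Db_{Z_2}\to\mathcal Db/\mathcal Db_{Z_1\cup Z_2}\to0$$
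is exact. Its global sections form the Mayer–Vietoris sequence of $\mathcal Db^t$, which is thus short exact. Hence $\mathcal T_0=\rho^!\mathcal Db^t$ is a model.

### 5.2. The cohomology of an arbitrary model

Let $\mathcal T$ be any model. The $\mathbb R$-constructible sheaves embed exactly and fully faithfully in the sheaves on $X_{sa}$ [KS2]. This embedding preserves locally finite direct sums, since only finitely many terms contribute on each relatively compact open set. Put
$$T^j(G)=\operatorname{Hom}(G,\mathcal T[j]).$$
Then $T^j(\mathbb C_U)=H^j(U;\mathcal T)$. For $U$ not relatively compact, this is the definition of the right side.

An element of $H^0(U;\mathcal T)$ gives compatible ultradistributions on the Lipschitz open subsets of $U$. Gluing them defines a map
$$\theta_U:H^0(U;\mathcal T)\to\mathcal Db(U),$$
natural in $U$.

**Lemma 5.1.** *For a box $K$, we have $T^j(\mathbb C_K)=0$ for $j\ne0$. The composite $T^0(\mathbb C_K)\to T^0(\mathbb C_X)\to\mathcal Db(X)$ is an isomorphism onto $\mathcal Db_K(X)$.*

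*Proof.* We thicken the box, following an idea of Parusiński [Pa]. In the chart of $K$, choose $R$ exceeding all values of $|a_i|+1$ and $|b_i|+1$. Put
$$V=(-R,R)^n,\qquad V_i^-=V\cap\{x_i<a_i\},\qquad V_i^+=V\cap\{x_i>b_i\}.$$
The sets $V_i^\pm$ cover $V\setminus K$. Every nonempty intersection of them has the form $\{a'_i<x_i<b'_i\text{ for all }i\}$, where $a'_i,b'_i$ are bounded subanalytic Lipschitz functions of $x_1,\dots,x_{i-1}$, and $b'_i-a'_i\ge1$. The map
$$x\mapsto\big((x_i-a'_i)/(b'_i-a'_i)\big)_i$$
is a subanalytic, locally bi-Lipschitz homeomorphism of $\mathbb R^n$ that takes this intersection to an open cube. So all these intersections are Lipschitz open sets.

Consequently, $H^*(V\setminus K;\mathcal T)$ is the Čech cohomology of $\mathcal Db^t$ for this covering. The functions $a_i-x_i$ and $x_i-b_i$ are Lipschitz. So (7) shows that $d_{\mathbb R^n\setminus(V\setminus K)}$ is comparable to the maximum of the functions $d_{\mathbb R^n\setminus V_i^\pm}$. By Proposition 2.2 and Lemma 3.1(b), the Čech cohomology is $\mathcal Db^t(V\setminus K)$, in degree $0$.

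The restriction $\mathcal Db^t(V)\to\mathcal Db^t(V\setminus K)$ is surjective, with kernel $\mathcal Db_K(X)$. The lemma now follows from the exact sequence $0\to\mathbb C_{V\setminus K}\to\mathbb C_V\to\mathbb C_K\to0$ and the naturality of $\theta$. ∎

**Proposition 5.2.** *Let $Q$ be an augmented resolution of $Z=X\setminus U$. Then $H^j(U;\mathcal T)=0$ for $j>0$, and*
$$H^0(U;\mathcal T)\simeq\mathcal Db^{ts}(U),\qquad \mathcal Db_Z(X)/S(Z)=D_0(Q),\qquad H^{-k}(U;\mathcal T)\simeq D_k(Q)\quad(k\ge1).$$
*These identifications are compatible with restriction and with the morphisms $Q\to Q_l$ of §4.*

*Proof.* Write $Q=[\mathbb C_Z\to P]$. The functors $T^j$ turn direct sums into products. By Lemma 5.1, $T^q(P^j)$ vanishes for $q\ne0$, and $T^0(P^j)=\prod_{i\in I^j}\mathcal Db_{K_i}(X)$. Under this identification, restrictions between boxes induce inclusions. Since $P$ is finite,
$$T^{-k}(\mathbb C_Z)\simeq H_k\,\Gamma(X;\mathcal Db(P))\qquad(k\in\mathbb Z).\tag8$$
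The composite $T^0(\mathbb C_Z)\to T^0(\mathbb C_X)\to\mathcal Db(X)$ is induced by the last differential of $\mathcal Db(Q)$. One checks this on relatively compact open sets, where only finitely many boxes contribute.

First take $Z=X$. All the conditions $L_k(X)$ hold, so $\Gamma(X;\mathcal Db(Q))$ is exact by Proposition 4.2. Therefore $\theta_X$ is an isomorphism, and $H^j(X;\mathcal T)=0$ for $j\ne0$.

For general $Z$, apply $T^*$ to $0\to\mathbb C_U\to\mathbb C_X\to\mathbb C_Z\to0$ and use (8). We obtain the vanishing for $j>0$ and the formula for $k\ge1$. We also obtain
$$H^0(U;\mathcal T)=\mathcal Db(X)/I,\qquad D_0(Q)=\mathcal Db_Z(X)/I,$$
where $I$ is the image of $T^0(\mathbb C_Z)$ in $\mathcal Db(X)$. All these constructions are natural.

It remains to prove $I=S(Z)$. The space $I$ does not depend on the resolution. For a resolution built as in the first part of Lemma 4.1, it equals $\sum_Y\mathcal Db_{\overline Y}(X)$, where the cells $Y$ partition $Z$. This partition can be chosen to refine any given stratification, so $I\subset S(Z)$. It is itself refined by a stratification, so $S(Z)\subset I$. ∎

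### 5.3. Proof of Theorem 1

Part (a) and the vanishing in positive degrees are contained in Proposition 5.2. Part (c) follows from Propositions 5.2 and 4.2, with $m=0$.

*The lower bound in (b).* By (c), it suffices to show that $\tilde H^k(Z\cap B)=0$ for small balls $B$ and $k\ge\max(1,n-1)$. For $k\ge n$ this follows from Alexander duality.

Let $k=n-1\ge1$. By Alexander duality, nonvanishing would give a bounded component $W$ of $\mathbb R^n\setminus(Z\cap B)$. Since $\mathbb R^n\setminus B$ is connected, $W\subset B$. Then $W\subset U$ and $\partial W\subset Z$, so $W$ is a connected component of $U$. But the components of $U$ form a locally finite family of nonempty open sets. A sufficiently small neighbourhood of $p$ therefore contains none of them.

*All degrees occur.* Degree $0$ occurs for $U=X$. For $1\le k\le n-2$, consider in a chart the horn
$$Z=\{(t,y,0)\in\mathbb R\times\mathbb R^{k+1}\times\mathbb R^{n-k-2}:\ 0\le t\le1,\ |y|=t^2\}.$$
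The ball $B$ with centre $(t,0,0)$ and radius $t^2$ contains the $k$-sphere of $Z$ at height $t$. This sphere does not bound in $Z\setminus\{0\}$, and $0\notin CB$ when $0<t<1/C$. So $L_k(Z)$ fails, and $H^{-k}(X\setminus Z;\mathcal T)\ne0$.

*Uniqueness.* The cohomology sheaves of $R\rho_*\mathcal T$ are associated with the presheaves $H^j(\cdot\,;\mathcal T)$, so they vanish for $j>0$. Hence
$$\operatorname{Hom}(\mathcal T,\mathcal T_0)=\operatorname{Hom}(R\rho_*\mathcal T,\mathcal Db^t)=\operatorname{Hom}_{\rm presheaves}\big(H^0(\cdot\,;\mathcal T),\mathcal Db^t\big).$$
By Proposition 5.2, $\theta$ takes values in $\mathcal Db^t$. It is the only presheaf morphism inducing the prescribed identifications on Lipschitz open sets, because an ultradistribution is determined by its restrictions to such sets. So there is exactly one morphism of models $\mathcal T\to\mathcal T_0$.

This morphism induces isomorphisms on $T^*(\mathbb C_K)$ for every box $K$, by Lemma 5.1. By Lemma 4.1, it does so on $T^*(\mathbb C_U)$ for every $U$. It is therefore an isomorphism. ∎

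### 5.4. Proof of Theorem 2

(a) By Theorem 1(a) and the Mayer–Vietoris sequence of $\mathcal T$, the kernel of the first arrow of (1) is the cokernel of
$$H^{-1}(U_1;\mathcal T)\oplus H^{-1}(U_2;\mathcal T)\to H^{-1}(U_1\cap U_2;\mathcal T).$$
Apply Propositions 5.2 and 4.2, with $k=1$ and $m=2$.

(b) Put $Z=X\setminus U$. The map is surjective, with kernel $D_0(Q)$. By Proposition 4.2, it is bijective exactly when $L_0(Z)$ holds. Clearly 1-regularity implies $L_0(Z)$.

Conversely, assume $L_0(Z)$. Near a given point, $Z$ is the union of finitely many boxes through that point, say $N$ of them. Let $x,y\in Z$ be distinct nearby points, and let $B$ be the ball with centre $x$ and radius $r=|x-y|$. By $L_0(Z)$, they lie in one component of $Z\cap CB$.

This component is covered by the $N$ closed boxes. So there is a chain $x=z_0,\dots,z_q=y$ in $Z\cap CB$, with $q\le N$, in which consecutive points lie in a common box $K$. Join them by the curve $\pi_K([z_a,z_{a+1}])$. The resulting subanalytic curve lies in $Z$ and has length at most $2NC\ell r$, where $\ell$ bounds the local Lipschitz constants of the retractions. Thus $Z$ is 1-regular. ∎

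## 6. Proof of Theorem 3

We refine the argument with tangent curves in [HM, §3.3]. Suppose that $\mathcal G$ is such a sheaf, and work in a chart $\mathbb R^n$.

Since $n\ge3$, the unit sphere $\Sigma$ contains two circles $W_1,W_2$ that meet at a single point $q$ and are tangent there. Choose a polynomial $\beta\ge0$ with zero set $W=W_1\cup W_2$. The analytic hypersurface
$$\Sigma'=\{(1+\beta(x))x:\ x\in\Sigma\}$$
satisfies $\Sigma\cap\Sigma'=W$. Let $V$ be an open ball containing $\Sigma$ and $\Sigma'$. Then $V\setminus W$ is covered by four open sets with smooth analytic boundary: the components of $V\setminus\Sigma$ and those of $V\setminus\Sigma'$.

Let $O\subset V$ be an open ball with $q\in\partial O$, centred on the common tangent line of the circles. Choose short closed arcs $A_l\subset W_l$ starting at $q$, with $A_l\setminus\{q\}\subset O$. These arcs leave $q$ in the same direction. So Example 3.3 gives
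$$u\in\mathcal Db_{A_1\cup A_2}(X),\qquad u\notin\mathcal Db_{A_1}(X)+\mathcal Db_{A_2}(X).$$

The section of $\mathcal G(V)$ defined by $u$ vanishes on the four open sets above, hence on $V\setminus W$. Its restriction to $V\setminus W_2$ therefore glues with the zero section on $V\setminus W_1$. This gives a section on $V\setminus\{q\}$.

The restriction of this section to $O$ is represented by some $v\in\mathcal Db(X)$. Restricting further to small open balls shows that $v=u$ on $O\setminus W_2$ and $v=0$ on $O\setminus W_1$. Thus $v$ is supported in $A_1\cup(X\setminus O)$.

The arc $A_1$ meets $X\setminus O$ only at $q$, where it is transverse to $\partial O$. By Example 3.3, there is $v_1\in\mathcal Db_{A_1}(X)$ equal to $v$ on $O$. Then $u-v_1$ is supported in $A_1\cup A_2$ and vanishes near $A_1\setminus\{q\}$. So it is supported in $A_2$, which contradicts the choice of $u$. ∎
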